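\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sfc}{\mathsf{c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Liouville correlators and quantum volumes: the torus and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Virasoro minimal string couples Liouville theory of central charge $c\geq 25$ to timelike Liouville theory of central charge $26-c$. Its amplitudes are integrals over moduli space of a product of two correlation functions. Collier, Eberhardt, M\"uhlmann and Rodriguez predicted that they are explicit polynomials, the quantum volumes. We prove this for the once-punctured torus and the four-punctured sphere, for all $c\geq 25$ and all real momenta.

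We first show that the conformal blocks of the two theories define mutually inverse Volterra operators. The timelike correlation function is then a local inverse of the spacelike one near the boundary of Teichm\"uller space, and we prove that this inversion commutes with the modular group. This gives a primitive of the integrand which transforms as a connection, and the amplitudes follow from Stokes' formula.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $0<b\leq 1$ and set $Q=b+b^{-1}$, $c=1+6Q^2$. A highest-weight Virasoro module of central charge $c$ is labelled by a {\em momentum} $P$, its weight being $\frac{c-1}{24}+P^2$. {\em Spacelike} Liouville theory is the conformal field theory built from the modules with real momentum. It has a probabilistic construction, and the expansion of its correlation functions in conformal blocks is a theorem \cite{GKRV1,GKRV2}. At the central charge $26-c\leq 1$ there is a second theory, {\em timelike} Liouville theory \cite{RS}. It is not an analytic continuation of the first one, and its correlation functions are defined directly as integrals of conformal blocks.

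\paragraph{Worldsheet amplitudes.}
Multiply a spacelike correlation function with external momenta $p_j$ by a timelike one with momenta $ip_j$. The central charges add up to $26$ and the weights at each puncture add up to $1$. After including a ghost factor, the product is therefore expected to be a top form on the moduli space ${\mc M}_{g,n}$. Its integral $V_{g,n}$ is the amplitude of the {\em Virasoro minimal string} \cite{CEMR}. The integrand is highly transcendental, yet $V_{g,n}$ is predicted to be a polynomial which deforms the Weil--Petersson volume and is computed by a matrix model. For the two moduli spaces of complex dimension one, the prediction is
\begin{equation}\label{eq:main}
V_{1,1}=\frac1{24}\Big(\frac{c-13}{24}+p_1^2\Big),\qquad
V_{0,4}=\frac{c-13}{24}+p_1^2+p_2^2+p_3^2+p_4^2 .
\end{equation}

\paragraph{Dual wave functions.}
In both cases Teichm\"uller space is a half-plane, which we take to be $\Hp=\{\Re t>0\}$. Up to elementary factors, the integrand is $K(t,\bar t)\,w(t,\bar t)$, where
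$$K(t,t')=\int_0^\infty\rho(k)\psi(k,t)\psi(k,t')\,dk,\qquad
w(t,t')=\frac1{2\pi i}\int\hat\psi(l,t)\hat\psi(l,t')\frac{dl}{\rho(l)}.$$
Here $\psi$ and $\hat\psi$ are the blocks of central charges $c$ and $26-c$, the density $\rho$ comes from the structure constants, and the second contour surrounds the negative axis. The recursions for $\psi$ and $\hat\psi$ have the same coefficients. As a result, $\psi(k,t)\hat\psi(l,t)$ has an explicit primitive in $t$, and the integral transforms with kernels $\psi$ and $\hat\psi$ invert each other. Formally, then, $w$ is the inverse of $K$.

\paragraph{Inversion across the boundary.}
The kernel $K$ is known to be modular covariant, and we want to pass this property to its inverse. The obstacle is that the formula for $w$ is tied to one cusp. We rewrite it as a product of Volterra operators along the segment from $-t'$ to $t$, which crosses the boundary $i\R$ of Teichm\"uller space. Changing the cusp produces one transition operator on each side of $i\R$. The central step is that the covariance of $K$ forces these two operators to be analytic continuations of each other. They then cancel in the product.

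The same cancellation applies to an explicit primitive $\Omega$ of $Kw$, and shows that $\Omega$ transforms as a connection of weight $\nu-1$, where $\nu$ is the modular weight of $K$. The integral of $Kw$ is then computed as in the valence formula for modular forms. This proves \eqref{eq:main}, which is our main result (Theorem \ref{Thm:main}).

Section 2 establishes the duality between the two families of blocks. Section 3 defines the amplitudes and records the covariance of $K$. Section 4 sets up the Volterra calculus, and Section 5 constructs $\Omega$ and evaluates the integrals. Two estimates are proved in the appendices.

\paragraph{Discussion.}
For $c=25$, the amplitudes were evaluated numerically by Rodriguez \cite{Rod}. The formulas \eqref{eq:main} and their extension to all $(g,n)$ are due to Collier, Eberhardt, M\"uhlmann and Rodriguez \cite{CEMR}. They obtain them from a physical argument based on three-dimensional gravity, and check \eqref{eq:main} numerically and in special cases.

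The closest earlier work is that of Khromov and Litvinov \cite{KL}. They argue that the poles of $V_{0,4}$ in the momenta cancel, and derive \eqref{eq:main} under the assumption that the amplitude grows polynomially at large momenta. Crossing symmetry of the timelike theory is also an input there. We need neither assumption. Their main tool, the higher equations of motion, goes back in this context to Belavin and Zamolodchikov \cite{BZ}; see \cite{CLS,Art} for the complex Liouville string. It writes the integrand as a total derivative when one field is degenerate, whereas our primitive exists for all real momenta.

Crossing symmetry and modular covariance of the timelike theory were checked numerically in \cite{RS,Rod}. Roussillon and Tsiares \cite{RoT} derived them at rational $b^2$ from explicit crossing kernels and the Virasoro--Wick rotation of \cite{RT}. For the momenta relevant here we obtain them along the way, without crossing kernels. See \cite{BGKRX,CER} for recent work on blocks and crossing kernels on general surfaces.

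That the weight of central charge $26-c$ should invert the Liouville kernel is the content of Verlinde's conjectural inner product \cite{Ver,CEZ}. We prove a local form of this inversion and make no claim about the global $L^2$ statement, or about higher $(g,n)$. The idea of viewing a reproducing kernel as a microlocal inverse is Kashiwara's \cite{Kash}, and the algebra of Lemma \ref{Lem:dual} is that of KP solitons and their adjoint wave functions \cite{SW}.

Apart from classical analysis, we quote two results. One is the bootstrap for the spacelike theory \cite{GKRV1,GKRV2,DRV}. The other is the recursion \eqref{eq:rec}. On the torus it has an algebraic proof \cite{HJS,FL,Yan}. On the sphere it is Zamolodchikov's elliptic recursion \cite{Zam}, which we use as published; its regular term is obtained there by a semiclassical argument.

\section{Conformal blocks}

In this section we introduce notation covering both surfaces, and derive the relation between the blocks of central charges $c$ and $26-c$.

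\subsection{Recursion}

The external momenta are $p=(p_1)$ on the torus and $p=(p_1,\dots,p_4)$ on the sphere, with weights $h_j=Q^2/4+p_j^2$. Set
$$\lambda=2\pi,\quad\nu=h_1+\tfrac12\quad\text{(torus)},\qquad
\lambda=\pi,\quad\nu=\tfrac12Q^2+2\textstyle\sum_jp_j^2\quad\text{(sphere)}.$$
If $p$ is real then $\nu\geq3/2$. For $\Im\tau>0$, put $t=-i\lambda\tau\in\Hp$ and $q=e^{-t}$. On the sphere the punctures are at $0,z,1,\infty$, with $z=\theta_2^4(\tau)/\theta_3^4(\tau)$. The block with internal weight $Q^2/4+k$ is
\begin{equation}\label{eq:block}
F=\eta(\tau)^{-1}\psi(k,t),\quad\text{resp.}\quad
F=16^kz^{\frac{Q^2}4-h_1-h_2}(1-z)^{\frac{Q^2}4-h_2-h_3}\theta_3(\tau)^{-2\nu}\psi(k,t),
\end{equation}
where $\psi(k,t)=e^{-kt}H(k,t)$ and $H=1+O(q)$ is a formal power series in $q$. For a pair $\alpha=(m,n)$ of positive integers, let
$$N_\alpha=mn,\qquad k_\alpha=-\tfrac14(mb+n/b)^2,\qquad l_\alpha=k_\alpha+N_\alpha=-\tfrac14(mb-n/b)^2 .$$
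By the Kac determinant formula, the coefficient of $q^N$ in $H$ is a polynomial in $k,b^{\pm1},p$ divided by a product of factors $k-k_\alpha$ with $N_\alpha\leq N$. In particular it makes sense for complex $b$ and $p$. For $b^2\notin\mathbb Q$ we have the recursion (see \cite[(9), (12)]{HJS} for both cases)
\begin{equation}\label{eq:rec}
H(k,t)=1+\sum_\alpha\frac{q^{N_\alpha}R_\alpha}{k-k_\alpha}H(l_\alpha,t),\qquad
R_\alpha=\frac{\prod_a\prod_{(j,j')\in J_\alpha}(a+jb+j'/b)}{2\prod'_{(j,j')\in B_\alpha}(jb+j'/b)} .
\end{equation}
Here $J_\alpha=\{1-m,3-m,\dots,m-1\}\times\{1-n,3-n,\dots,n-1\}$, the box $B_\alpha$ is $J_\alpha+\{0,1\}^2$, and the prime omits $(0,0)$ and $(m,n)$. The number $a$ takes the four values
$$ip_1\pm\tfrac b2\pm\tfrac1{2b}\quad\text{(torus)},\qquad 2i(p_2\pm p_1),\ 2i(p_3\pm p_4)\quad\text{(sphere)}.$$
On the sphere, exchanging $p_1$ and $p_2$ multiplies $R_\alpha$ by $(-1)^{N_\alpha}$, so it has the same effect on $H$ as $t\mapsto t\pm i\lambda$.

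The timelike block $\hat F$ is obtained by the substitution $(b,p,k)\to(ib,ip,-l)$, which sends $c$ to $26-c$, $h_j$ to $1-h_j$ and $\nu$ to $2-\nu$. We write $\hat\psi(l,t)=e^{lt}\hat H(l,t)$ for the image of $\psi$. The substitution leaves $R_\alpha$ unchanged. Indeed, after $j'\to-j'$ the numerator is multiplied by $i^{4mn}=1$. The denominator is multiplied by $i^{4mn-2}=-1$, and its $2m-1$ factors $jb+n/b$, $|j|<m$, are replaced by $jb-n/b$, which gives a second sign. Therefore
\begin{equation}\label{eq:rechat}
\hat H(l,t)=1-\sum_\alpha\frac{q^{N_\alpha}R_\alpha}{l-l_\alpha}\hat H(k_\alpha,t).
\end{equation}

\subsection{Duality}

Assume first that $b^2\notin\mathbb Q$. Define row vectors $\xi,f$, a column vector $e$ and a matrix $X$ by
$$\xi_\alpha=q^{N_\alpha}R_\alpha,\qquad f_\alpha=\frac{\xi_\alpha}{k_\alpha-k},\qquad e_\alpha=\frac1{l-l_\alpha},\qquad X_{\alpha\alpha'}=\frac{\xi_{\alpha'}}{k_{\alpha'}-l_\alpha}.$$
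Let $\one$ be the column of ones and $U=(1+X)^{-1}$. Only finitely many indices matter modulo a given power of $q$. The recursions \eqref{eq:rec} and \eqref{eq:rechat} are solved by $H=1-fU\one$ and $\hat H=1-\xi Ue$. We set
$$T(t)=\det(1+X),\qquad E(k,l,t)=-fUe .$$

\begin{Lem}\label{Lem:dual}
As formal series in $q$,
\begin{gather}
(\partial_t+l-k)E=H(k,t)\hat H(l,t)-1,\label{eq:CD}\\
\lim_{l\to\infty}lE=H-1,\qquad\lim_{k\to\infty}kE=1-\hat H,\qquad\lim_{k\to\infty}k(H-1)=\partial_t\log T.\label{eq:lims}
\end{gather}
If $X_I$ denotes the principal minor of $X$ on the finite set $I$, then
\begin{equation}\label{eq:cauchy}
T=\sum_IX_I,\qquad T\cdot\big(1+(l-k)E\big)=\sum_IX_I\prod_{\alpha\in I}\Big(1+\frac{N_\alpha(k-l)}{(k-k_\alpha)(l-l_\alpha)}\Big).
\end{equation}
The coefficients of $q^N$ in $T$ and $E$ extend holomorphically to all $b\neq0$, provided $k\neq k_\alpha$ and $l\neq l_\alpha$ for $N_\alpha\leq N$.
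\end{Lem}
\begin{proof}
Let $\Lambda={\rm diag}(l_\alpha)$. From $\partial_t\xi_\alpha=(k_\alpha-l_\alpha)\xi_\alpha$ we get
$$\partial_tX=\one\xi+[\Lambda,X],\qquad\partial_tU=-U\one\xi U+[\Lambda,U],\qquad\partial_tf=\xi+kf-f\Lambda .$$
Since $\Lambda e=le-\one$, it follows that
$$\partial_t(fUe)=(k-l)fUe+\xi Ue+fU\one-(fU\one)(\xi Ue),$$
which is \eqref{eq:CD}. Also $\partial_t\log T=\xi U\one$, and \eqref{eq:lims} follows from $le\to\one$ and $kf\to-\xi$.

Border $1+X$ with the row $f$, the column $e$ and the corner entry $1/(l-k)$. The determinant of the bordered matrix is $T\cdot(\frac1{l-k}+E)$. Expanding it in principal minors and applying Cauchy's determinant formula gives \eqref{eq:cauchy}.

The regularity of $T$ in $b$ follows from that of $H$ by \eqref{eq:lims}. By \eqref{eq:CD}, the coefficient of $q^N$ in $E$ is that of $H\hat H$ divided by $l-k-N$. For generic $b$ it has no pole at $l-k=N$, so the numerator vanishes there for all $b$.
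\end{proof}

\subsection{Bounds}

Let $S_\delta=\{k\in\C:|\arg k|\leq\pi-\delta\}\cup\{0\}$. The next estimate is proved in Appendix \ref{App:bounds}.

\begin{Lem}\label{Lem:bounds}
Fix $\delta>0$. The coefficients of $q^N$, $N\geq1$, in the series
$$T,\qquad(1+|k|)\,|l|\,TE\quad(k,l\in S_\delta,\ |l|\geq\delta),\qquad T\hat H\quad({\rm dist}(l,\R_-)\geq\delta)$$
are bounded by $\exp(CN^{4/5})$. The constant $C$ is locally uniform in $b>0$ and in complex $p$.
\end{Lem}

By \eqref{eq:lims} the same bound holds for $(1+|k|)T(H-1)$ and $|l|T(\hat H-1)$. Thus $T$ is holomorphic on $\Hp$, and $H,\hat H,E$ are holomorphic away from the zeros of $T$.

\section{Correlation functions}

Here we define the amplitudes and express them through the kernels $K$ and $w$. We then continue the covariance of $K$ from the probabilistic range to real momenta, and use it to show that $T$ has no zeros.

\subsection{Definitions}

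Let $\Gamma_b$ be the Barnes double Gamma function. It has no zeros, and its poles lie on $(-\infty,0]$, the one at $0$ being simple. In its argument, a sign $\pm$ stands for the product over both choices. Following \cite{CEMR}, set
$$C_b(P_1,P_2,P_3)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\frac{\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_3)}{\prod_j\Gamma_b(Q\pm2iP_j)},\qquad
\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b).$$
Let ${\mc D}(P)$ be $\rho_0(P)C_b(P,P,p_1)$ on the torus, and $\rho_0(P)C_b(p_1,p_2,P)C_b(p_3,p_4,P)$ on the sphere. The spacelike and timelike correlation functions are
$$Z=\int_0^\infty{\mc D}(P)\,|F|^2_{k=P^2}\,dP,\qquad
\hat Z=\int_{\eps+i\R}\frac{P^2}{2{\mc D}(P)}\,|\hat F|^2_{l=P^2}\,\frac{dP}i ,$$
where $\eps>0$ and $|\cdot|^2$ conjugates the modulus only. The amplitudes are
\begin{equation}\label{eq:ampl}
V_{1,1}=\frac4{\pi^2}\cdot\frac{(2\pi)^2}2\int_{|\tau|\geq1,\,|\Re\tau|\leq\frac12}|\eta(\tau)|^4Z\hat Z\,d^2\tau,\qquad
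V_{0,4}=\frac4{\pi^2}\int_\C Z\hat Z\,d^2z,
\end{equation}
where $d^2$ denotes Lebesgue measure.

\subsection{Spectral density}

Factors of ${\mc D}$ that do not depend on $P$ cancel in $Z\hat Z$. We remove them, absorb the power of $16$ from \eqref{eq:block}, and use $\rho_0=\sqrt2\,\Gamma_b(Q\pm2iP)/\Gamma_b(\pm2iP)$. This leaves
$$\mu(P)=\frac{\Gamma_b(\frac Q2\pm ip_1\pm2iP)}{\Gamma_b(\pm2iP)\Gamma_b(Q\pm2iP)},\quad\text{resp.}\quad
\mu(P)=16^{2P^2}\frac{\Gamma_b(\frac Q2\pm ip_1\pm ip_2\pm iP)\Gamma_b(\frac Q2\pm ip_3\pm ip_4\pm iP)}{\Gamma_b(\pm2iP)\Gamma_b(Q\pm2iP)} .$$
Put $\rho(k)=\mu(\sqrt k)/(2\sqrt k)$. The expansion \cite{Barnes}
$$\log\Gamma_b(\tfrac Q2+x)=-\tfrac12x^2\log x+\tfrac34x^2+\tfrac{Q^2-2}{24}\log x+O(1),\qquad x\to\infty\text{ in }S_\delta,$$
gives $|\rho(k)|\asymp|k^{\nu-1}|$ as $k\to\infty$ in $S_\delta$.

Let ${\mc P}$ be the convex set of complex $p$ with $|\Im p_1|<Q/2$ on the torus, and $|\Im p_j|+|\Im p_{j'}|<Q/2$ for $j\neq j'$ on the sphere. For $p\in{\mc P}$, the function $\rho$ is finite and nonzero on $(0,\infty)$, is holomorphic in $p$, and satisfies $|\rho(k)|\asymp|k|^{1/2}$ near $0$. Moreover $1/\rho$ is holomorphic on $\C\setminus\R_-$. Since $\nu\geq3/2$ for real $p$,
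\begin{equation}\label{eq:rho}
|1/\rho(l)|\leq C|l|^{-1/2}\qquad(l\in S_\delta,\ p\text{ real}).
\end{equation}

By a {\em Hankel contour} we mean a path from $\infty e^{-i(\pi-\delta)}$ to $\infty e^{i(\pi-\delta)}$ in $S_\delta\setminus\{0\}$, with $\delta$ small enough for the integrand to decay. For $t,t'\in\Hp$ and such a contour, define
$$K(t,t')=\int_0^\infty\rho(k)\psi(k,t)\psi(k,t')\,dk,\qquad
w(t,t')=\frac1{2\pi i}\int\hat\psi(l,t)\hat\psi(l,t')\frac{dl}{\rho(l)} .$$
Both integrals converge away from the zeros of $T$, by Lemma \ref{Lem:bounds}.

In the variable $l=P^2$ the contour for $\hat Z$ is a parabola, and it can be opened to a Hankel contour. Indeed $\hat H$ is bounded on $\Re P\geq\eps$ by Lemma \ref{Lem:bounds}. Also $1/\mu=O(e^{C|P|})$ there, as one sees by applying $\Gamma_b(x)=S_b(x)\Gamma_b(Q-x)$ and the shift equation $S_b(x+b)=2\sin(\pi bx)S_b(x)$ of the double sine function to the factors with $\Re x<0$. The Gaussian $e^{P^2(t+\bar t)}$ dominates between the two contours.

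We have $dl/\rho(l)=4P^2dP/\mu(P)$, so $Z\hat Z$ equals $\frac\pi4(Kw)(t,\bar t)$ times the squared modulus of the remaining prefactors in \eqref{eq:block}. These multiply to $\eta^{-2}$ on the torus, and to $(z(1-z)\theta_3^4)^{-1}=-dt/dz$ on the sphere. Hence the integrands of \eqref{eq:ampl}, constants included, are
\begin{equation}\label{eq:integrand}
\frac1{2\pi}(Kw)(t,\bar t)\,d^2t\quad\text{(torus)},\qquad\frac1\pi(Kw)(t,\bar t)\,d^2t\quad\text{(sphere)}.
\end{equation}

\subsection{Spacelike covariance}

The modular group is generated by $t\mapsto t-i\lambda$ and $\gamma(t)=\lambda^2/t$. It has the fundamental domain ${\mc F}=\{t\in\Hp:|t|\geq\lambda,\ |\Im t|\leq\lambda/2\}$. On the sphere we let the first generator exchange $p_1,p_2$ and the second exchange $p_1,p_3$. This defines a homomorphism onto the symmetric group $\mathfrak S_3$ with kernel $\Gamma(2)$. On the torus the action on $p$ is trivial. A superscript $\sharp$ means that $p$ is replaced with its image under $\gamma$.

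\begin{Prop}\label{Prop:K}
For $p\in{\mc P}$, the function $T$ has no zero in $\Hp$, and
\begin{equation}\label{eq:Kcov}
K^\sharp(\gamma t,\gamma t')=(t/\lambda)^\nu(t'/\lambda)^\nu K(t,t').
\end{equation}
\end{Prop}
\begin{proof}
Suppose that $b<1$, $p\in{\mc P}$ and all $ip_j$ are negative reals. By \cite[Theorem 1.1]{GKRV1} for the sphere with $|z|<1$, and by \cite{GKRV2} for the torus, $Z$ is the probabilistic correlation function with parameters $Q+2ip_j$, up to a constant symmetric in the $p_j$. That function satisfies $Z^\sharp(1-z)=Z(z)$ \cite{GKRV1}, resp.\ $Z(-1/\tau)=|\tau|^{2h_1}Z(\tau)$ \cite{DRV}. Since $\eta$ and $\theta_3$ have weight $\frac12$, this is \eqref{eq:Kcov} for $t'=\bar t$ and $t$ in an open set. After clearing the denominators $T$, both sides are holomorphic in $(t,t',p)\in\Hp^2\times{\mc P}$ and continuous in $b$. So \eqref{eq:Kcov} holds between meromorphic functions for all $p\in{\mc P}$ and $b\leq1$.

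Next, if $T$ has a zero of order $n\geq1$ at $t_1$, then $K$ has a pole along $\{t=t_1\}$. Suppose not. For $j<n$, let $\phi_j(k)=\rho(k)\,\partial_t^j(T\psi)(k,t_1)$. Then $\int_0^\infty\phi_j(k)(T\psi)(k,t')dk=0$ for all $t'$. Writing $TH=\sum_Nc_N(k)q^N$, this says that the function
$$x\mapsto\sum_{0\leq N<x}\phi_j(x-N)c_N(x-N)$$
has zero Laplace transform. As $c_0=1$, induction on unit intervals gives $\phi_j=0$. Thus $kT(H-1)$ vanishes to order $n$ at $t_1$ for every $k>0$. By \eqref{eq:lims} and Lemma \ref{Lem:bounds} it converges locally uniformly to $T'$ as $k\to\infty$. So $T'$ vanishes to order $n$ at $t_1$, a contradiction.

It follows from \eqref{eq:Kcov} that the set $\{(p,t):T(t)=0\}$ is invariant under the modular group. Its projection to ${\mc P}$ is open, by Rouch\'e's theorem. The projection is also closed, since zeros can be moved into ${\mc F}$ and $T\to1$ as $\Re t\to\infty$, locally uniformly in $p$. It remains to find one point of ${\mc P}$ outside it. Take $ip_1=\frac1{2b}-\frac b2$ on the torus, and $ip_1=ip_2=ip_4=\frac b4$, $ip_3=\frac1{2b}-\frac b4$ on the sphere. Up to signs, the four values of $a$ are then $0,b,b^{-1},b^{-1}-b$. Whatever the parities of $m$ and $n$, one factor of $R_\alpha$ vanishes, and so $T=1$.
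\end{proof}

From now on $p$ is real. We write $M(d)$ for any majorant of the form $\exp(C(1+d^{-5}))$. As a function of $q$, $T$ is zero-free on the unit disc, with $T(0)=1$ and $\log|T|\leq C(1-|q|)^{-4}$. The Borel--Carath\'eodory inequality gives $|1/T|\leq M(\Re t)$. Therefore, for $k,l\in S_\delta$ with $|l|\geq\delta$,
\begin{equation}\label{eq:est}
(1+|k|)\,|H-1|+|l|\,|\hat H-1|+(1+|k|)\,|l|\,|E|\leq M(\Re t)\,e^{-\Re t}.
\end{equation}

\section{Volterra kernels}

In this section we turn the blocks into integral operators, and show that they reduce $K$ to the Cauchy kernel near a point of $i\R$.

\subsection{Definitions}

Let $\Sigma_\theta=\{y\neq0:|\arg y|<\theta\}$. For $\phi$ holomorphic on $\C\setminus\R_-$ and polynomially bounded at infinity in each $S_\delta$, set
$$\check\phi(y)=\frac1{2\pi i}\int e^{ly}\phi(l)\,dl\qquad(\Re y>0),$$
along a Hankel contour. Constants have transform zero. If $\phi=O(|l|^{-s})$ with $s>0$, then $\check\phi$ is the inverse Laplace transform of $\phi$, and products become convolutions. Moving the contour to $|l|\geq1/|y|$ shows that $\check\phi(y)=O(|y|^{s-1})$ as $y\to0$ in $\Sigma_{\pi/4}$. It also shows that $\check\phi(0+)=\lim l\phi(l)$ when this limit exists. We put
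$$r=(1/\rho)\check{\ },\qquad\kappa(y)=\int_0^\infty\rho(k)e^{-ky}dk .$$
By \eqref{eq:rho}, $|r(y)|\leq C|y|^{-1/2}$ on $\Sigma_{\pi/4}$. Also $\kappa(y)=O((\Re y)^{-3/2})$ for $\Re y$ bounded below, and by Fubini's theorem
\begin{equation}\label{eq:rkappa}
\int_0^\infty r(y')\kappa(y+y')\,dy'=\frac1y .
\end{equation}

A {\em Volterra kernel} is an expression $\sV(s,t)=v(s)\delta(t-s)+V(s,t)$, defined for $t-s$ in a cone $\Sigma_\theta$, where $v$ and $V$ are holomorphic and locally $V=O(|t-s|^{-1/2})$. We identify a function $v$ with the kernel $v\delta$. Given base points $a_+$ and $a_-$, we use the products
$$(\sV_1\sV_2)(s,t)=\int_s^t\sV_1(s,x)\sV_2(x,t)dx,\quad(\sV g)(s)=\int_s^{a_+}\sV(s,x)g(x)dx,\quad(g\sV)(t)=\int_{a_-}^tg(x)\sV(x,t)dx,$$
where the $\delta$ terms count in full. These products are associative. The paths are segments, and by Cauchy's theorem they may be deformed within the cones. For a function of two variables, left products act on the first variable and right products on the second.

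The objects we need are the following, on the cone $\Sigma_{\pi/4}$:
\begin{align*}
\sA(s,t)&=\delta(t-s)+(\hat H(\cdot,t)-1)\check{\ }(t-s)&&(\Re t>0),\\
\sW(s,t)&=\delta(t-s)+(H(\cdot,s)-1)\check{\ }(t-s)&&(\Re s>0),\\
\sB(s,t)&=\sA(-t,-s)&&(\Re s<0),
\end{align*}
together with the kernel $\sr(s,t)=r(t-s)$ and the function $\sK(t,u)=K(t,-u)$, $\Re u<0<\Re t$. Note that the first variable of $\sA$ and the second variable of $\sB$ may cross the imaginary axis.

\subsection{Local inversion}

Let $\sfc(s,u)=1/(s-u)$, and let $\check E(k,y,t)$ be the transform of $E$ in the variable $l$. By \eqref{eq:est}, $\check E$ is bounded for $k\geq0$, bounded $y\in\Sigma_{\pi/4}$ and $t$ in a compact subset of $\Hp$.

\begin{Lem}\label{Lem:inv}
Let $\Re a_-<0<\Re a_+$.
\begin{enumerate}
\item For $k>0$, $\Re s>0$, $\Re u<0$ and $a_+-s,\ u-a_-\in\Sigma_{\pi/4}$,
\begin{align}
(\sA\psi(k,\cdot))(s)&=e^{-ks}+e^{-ka_+}\check E(k,a_+-s,a_+),\label{eq:keyA}\\
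(\psi(k,-\,\cdot)\sB)(u)&=e^{ku}+e^{ka_-}\check E(k,u-a_-,-a_-).\label{eq:keyB}
\end{align}
\item On the right half-plane, $\sA\sW=\sW\sA=\delta$. On the left half-plane, $\sB$ has the inverse $\sW(-t,-s)$.
\item The functions $\sr\sA\sK\sB-\sfc$ and $\sA\sK\sB\sr-\sfc$ extend to bounded holomorphic functions on
$$\{(s,u):\ a_+-s\in\Sigma_{\pi/4},\quad u-a_-\in\Sigma_{\pi/4},\quad\Re s>\tfrac12\Re a_-,\quad\Re u<\tfrac12\Re a_+\}.$$
\end{enumerate}
\end{Lem}
\begin{proof}
1. Let $\Psi(t)=e^{-kt}\check E(k,t-s,t)$. By \eqref{eq:CD}, $\Psi'(t)=\psi(k,t)(\hat H(\cdot,t)-1)\check{\ }(t-s)$. By \eqref{eq:lims}, $\Psi(t)\to\psi(k,s)-e^{-ks}$ as $t\to s$. Integrating from $s$ to $a_+$ gives \eqref{eq:keyA}, and \eqref{eq:keyB} is its reflection.

2. Take $a_+=s+\ell$ with $\ell>0$, and let $k\to+\infty$. We have $\psi(k,t)=\int_t^{t+\infty}\sW(t,x)e^{-kx}dx$. For $t\in[s,a_+]$, the part of this integral beyond $a_+$ is $O(e^{-k\Re a_+})$. So \eqref{eq:keyA} gives
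$$\int_0^\ell(\sA\sW-\delta)(s,s+y)\,e^{-ky}dy=O(e^{-k\ell}).$$
A bounded continuous function on $(0,\ell)$ with this property vanishes, by the classical theorem on bounded moments. Hence $\sA\sW=\delta$ for $t-s>0$, and on the whole cone by analyticity. The Neumann series shows that $\sA$ has a two-sided inverse, which must then be $\sW$. The statement on $\sB$ follows by reflection.

3. Multiply \eqref{eq:keyA} by \eqref{eq:keyB} and integrate against $\rho(k)dk$. We find $\sA\sK\sB=\kappa(s-u)+h(s,u)$. The integrand of $h$ is holomorphic on the stated domain and decays exponentially in $k$, uniformly there. So $h$ is bounded and holomorphic on that domain, and so are $\sr h$ and $h\sr$. By \eqref{eq:rkappa},
$$\int_s^{a_+}r(x-s)\kappa(x-u)dx=\frac1{s-u}-\int_{a_+}^{a_++\infty}r(x-s)\kappa(x-u)dx,$$
and the last integral is also bounded and holomorphic there. The product with $\sr$ on the right is symmetric.
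\end{proof}

\subsection{Gluing}

Fix $x_0\in i\R$ and $\eps>0$. We write $D(x_0,\eps)$ for the open disc. Take the base points $a_\pm=x_0\pm\eps$, and the triangles
$$\Delta_\pm=\{s:\ \pm(a_\pm-s)\in\Sigma_{\pi/6},\ \pm\Re s>-\eps/3\}.$$
Both contain $D(x_0,\eps/4)$. The next lemma is proved in Appendix \ref{App:glue}.

\begin{Lem}\label{Lem:glue}
Let $\sY_+$ and $\sY_-$ be holomorphic on the parts $\{\Re s>0\}$ and $\{\Re t<0\}$, respectively, of the set $\{(s,t)\in D(x_0,2\eps)^2:t-s\in\Sigma_{\pi/6}\}$, with
$$|\sY_+(s,t)|\leq M(\Re s)|t-s|^{-1/2},\qquad|\sY_-(s,t)|\leq M(-\Re t)|t-s|^{-1/2}.$$
Suppose that there are bounded holomorphic functions $h_\pm$ on $\Delta_+\times\Delta_-$ such that
\begin{equation}\label{eq:match}
\sY_+(\sfc+h_+)=(\sfc+h_-)\sY_-
\end{equation}
at all $(s,u)\in D(x_0,\eps/4)^2$ with $\Re u<0<\Re s$. Then there are a disc $D_0$ centered at $x_0$ and a holomorphic function $\sY=O(|t-s|^{-1/2})$ on $\{(s,t)\in D_0^2:t-s\in\Sigma_{\pi/12}\}$ which agrees with $\sY_+$ for $\Re s>0$ and with $\sY_-$ for $\Re t<0$.
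\end{Lem}

\section{Amplitudes}

We now construct a primitive of $Kw$ as the regular part of a kernel $G$ with a pole on the diagonal. We prove that $G$ is modular covariant, and integrate.

\subsection{A primitive of the integrand}

For $k>0$ and $t,t'\in\Hp$, let
\begin{equation}\label{eq:v}
v(k,t,t')=\frac1{2\pi i}\int e^{(l-k)t'}\Big(\frac1{l-k}+E(k,l,t')\Big)\hat\psi(l,t)\frac{dl}{\rho(l)},
\end{equation}
along a Hankel contour passing to the right of $k$. For $\Re t_0>\Re t$, let
$$G(t_0,t,t')=\int_0^\infty\rho(k)\psi(k,t_0)v(k,t,t')\,dk .$$

\begin{Prop}\label{Prop:G}
The integral converges, and $G-\frac1{t_0-t}$ extends holomorphically to $\Hp^3$. Its value $\Omega(t,t')$ at $t_0=t$ satisfies
$$\partial_{t'}\Omega(t,t')=K(t,t')w(t,t').$$
As $L=\Re t\to\infty$, we have $\Omega(t,\bar t)=O(L^{-1})$ and $(Kw)(t,\bar t)=O(L^{-2})$, uniformly in $\Im t$.
\end{Prop}
\begin{proof}
For $k\leq\frac14$, use a fixed contour in $\{\Re l\leq\frac38\}$. For $k>\frac14$, move the contour across the pole to a fixed one in $\{\Re l\leq\frac18\}$, which produces the residue $\hat\psi(k,t)/\rho(k)$. By \eqref{eq:est} the remaining integral is $O(e^{-k\Re t'})$, locally uniformly in $t,t'$. Thus, up to a function holomorphic on $\Hp^3$, $G$ equals
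$$\int_{1/4}^\infty\psi(k,t_0)\hat\psi(k,t)\,dk=\frac{e^{-y/4}}y+\Theta,\qquad\Theta=\int_{1/4}^\infty e^{-ky}\phi(k)\,dk,$$
where $y=t_0-t$ and $\phi(k)=H(k,t_0)\hat H(k,t)-1=O(1/|k|)$.

Rotating the ray of integration through angles up to $\pm\frac{3\pi}4$ continues $\Theta$ to $|\arg y|<\frac{5\pi}4$. For $-y\in\Sigma_{\pi/4}$ the two determinations differ by $2\pi i\,\check\phi(t-t_0)$. Since products become convolutions, $\check\phi(t-t_0)=(\sW\sA-\delta)(t_0,t)$, which vanishes by Lemma \ref{Lem:inv}. So $\Theta$ is single-valued off the diagonal. It is $O(\log\frac1{|y|})$ as $y\to0$, and the singularity is removable. This proves the first claim.

By \eqref{eq:CD}, $\partial_{t'}v=\psi(k,t')w(t,t')$. Hence $\partial_{t'}G=K(t_0,t')w(t,t')$, which gives the second claim.

Now let $t'=\bar t$. Let $G_0$ be the kernel obtained by setting $H=\hat H=1$ and $E=0$. In the decomposition above, each term of $G-G_0$ contains a factor $O(e^{-L})$ from \eqref{eq:est}, while $|e^{l(t+t')}|\leq e^{3L/4}$ on the contours. So $G-G_0=O(e^{-L/4})$ on $|t_0-t|=1$, and also at $t_0=t$ by the maximum principle. For $G_0$, formula \eqref{eq:v} reads $v=\int_0^{2L}r(y')e^{k(t-y')}dy'$. By \eqref{eq:rkappa},
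$$G_0=\int_0^{2L}r(y')\kappa(y+y')dy'=\frac1y-\int_{2L}^\infty r(y')\kappa(y+y')dy',$$
and the last integral is $O(L^{-1})$ at $y=0$. Similarly $K=O(L^{-3/2})$ and $w=r(2L)+O(e^{-L/2})=O(L^{-1/2})$.
\end{proof}

We also need an expression for $G$ by Volterra kernels. Let $u=-t'$, with $t-u\in\Sigma_{\pi/4}$ and $\Re t_0>\Re t$, and take the base point $a_-=u$. By \eqref{eq:keyB}, the function $s\mapsto(\sK\sB)(t_0,s)$ continues across the imaginary axis to $\{s\in u+\Sigma_{\pi/4}:\Re s<\Re t_0\}$. As a function of $s-u$, the expression $e^{ks}+e^{ku}\check E(k,s-u,t')$ has Laplace transform $e^{-kt'}(\frac1{l-k}+E(k,l,t'))$. As a function of $t-s$, the kernel $(\sr\sA)(s,t)$ has Laplace transform $\hat H(l,t)/\rho(l)$. So \eqref{eq:v} is their convolution, and
\begin{equation}\label{eq:Glocal}
G(t_0,t,-u)=\int_u^t(\sK\sB)(t_0,s)\,(\sr\sA)(s,t)\,ds .
\end{equation}

\subsection{Covariance}

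\begin{Prop}\label{Prop:cov}
As meromorphic functions on $\Hp^3$,
\begin{equation}\label{eq:Gcov}
\gamma'(t)\,G^\sharp(\gamma t_0,\gamma t,\gamma t')=(t_0/t)^\nu\,G(t_0,t,t').
\end{equation}
\end{Prop}
\begin{proof}
{\bf Pullback.} We work near $x_0=i\lambda$, where $\gamma'(x_0)=1$. Let $\chi(t)=x_0/t$, so that $\chi^2=\gamma'$. For $\sV\in\{\sA,\sB,\sr,\sK\}$, set
$$\tilde\sV(s,t)=\chi(s)\sV^\sharp(\gamma s,\gamma t)\chi(t).$$
Pulling back in this way respects products and fixes $\delta$ and $\sfc$. Take $\eps$ small and $a_\pm=x_0\pm\eps$. Then the pulled-back kernels are defined on $D(x_0,2\eps)$ for the cone $\Sigma_{\pi/6}$, and $\Re\gamma t\asymp\Re t$ there. Moreover $\gamma$ maps $\Delta_+\times\Delta_-$ into the domain of Lemma \ref{Lem:inv}(3) for the base points $\gamma a_\pm$. That lemma, applied to $p$ and to $p^\sharp$, gives
\begin{equation}\label{eq:hpm}
\sA\sK\sB\sr=\sfc+h_+,\qquad\tilde\sr\tilde\sA\tilde\sK\tilde\sB=\sfc+h_-,
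\end{equation}
with $h_\pm$ bounded and holomorphic on $\Delta_+\times\Delta_-$. The covariance \eqref{eq:Kcov} reads
$$\tilde\sK=m_+\sK\,m_-,\qquad m_+(t)=\chi(t)(t/\lambda)^\nu,\quad m_-(u)=\chi(u)(-u/\lambda)^\nu .$$
Both $m_+$ and $m_-$ are holomorphic and nonzero near $x_0$.

{\bf Transition kernels.} On the right and left half-discs respectively, define
$$\sY_+=\tilde\sr\tilde\sA\,m_+\sA^{-1},\qquad\sY_-=\tilde\sB^{-1}m_-^{-1}\sB\,\sr .$$
They satisfy the bounds of Lemma \ref{Lem:glue}, by \eqref{eq:est} and Lemma \ref{Lem:inv}(2). By construction,
\begin{equation}\label{eq:trans}
\tilde\sr\tilde\sA\,m_+=\sY_+\sA,\qquad m_+\sK\sB\sr=\tilde\sK\tilde\sB\,\sY_- ,
\end{equation}
the second identity holding for any base point in the left half-disc. Therefore
$$\sY_+(\sA\sK\sB\sr)=\tilde\sr\tilde\sA\,m_+\sK\sB\sr=(\tilde\sr\tilde\sA\tilde\sK\tilde\sB)\sY_- .$$
In view of \eqref{eq:hpm}, this is \eqref{eq:match}. By Lemma \ref{Lem:glue}, $\sY_+$ and $\sY_-$ are restrictions of a single kernel $\sY$ on a disc $D_0$ around $x_0$.

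{\bf Cancellation.} Fix $t_0$ near $\lambda$, so that $\Re t_0$ and $\Re\gamma t_0$ are large compared with $\eps$. Fix $u,t\in D_0$ with $\Re u<0<\Re t$ and $t-u\in\Sigma_{\pi/12}$, and now take $u$ as the left base point. Replace $\sY_\pm$ with $\sY$ in \eqref{eq:trans}. Both sides of the first identity, evaluated at $(s,t)$, are holomorphic in $s\in D_0\cap(t-\Sigma_{\pi/12})$. Both sides of the second, evaluated at $(t_0,s)$, are holomorphic in $s\in D_0\cap(u+\Sigma_{\pi/12})$. So both identities hold along the whole segment from $u$ to $t$. At the point $(t_0,t)$ we obtain
$$(\tilde\sK\tilde\sB)\,\tilde\sr\tilde\sA\,m_+=(\tilde\sK\tilde\sB)\,\sY\sA=m_+(\sK\sB)\,\sr\sA .$$
By \eqref{eq:Glocal}, with $t'=-u$, this says that
$$\chi(t_0)\,G^\sharp(\gamma t_0,\gamma t,\gamma t')\,\chi(t)\,m_+(t)=m_+(t_0)\,G(t_0,t,t').$$
This is \eqref{eq:Gcov} on an open subset of $\Hp^3$, hence everywhere.
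\end{proof}

\subsection{Integration}

We have $\gamma'(t)/(\gamma t_0-\gamma t)=\frac1{t_0-t}+\frac1t$. Comparing the constant terms of \eqref{eq:Gcov} at $t_0=t$ gives
\begin{equation}\label{eq:conn}
\gamma'(t)\,\Omega^\sharp(\gamma t,\gamma t')=\Omega(t,t')+\frac{\nu-1}t .
\end{equation}
It is clear from \eqref{eq:v} that $\Omega$ is invariant under $(t,t')\mapsto(t-i\lambda,t'+i\lambda)$, combined on the sphere with the exchange of $p_1$ and $p_2$.

Differentiating these two relations in $t'$ shows that the measure $(Kw)(t,\bar t)\,d^2t$ is invariant under the modular group acting on $(p,t)$. Together with \eqref{eq:Kcov}, this gives
$$w^\sharp(\gamma t,\gamma t')=(t/\lambda)^{2-\nu}(t'/\lambda)^{2-\nu}w(t,t'),$$
which is the modular covariance, resp.\ the crossing symmetry, of $\hat Z$. In particular, on the sphere the integrand descends to $\Gamma(2)\backslash\Hp=\C\setminus\{0,1\}$, and this quotient consists of six copies of ${\mc F}$. Let $\langle\cdot\rangle$ denote the average over the six permutations of $(p_1,p_2,p_3)$ on the sphere, and the identity on the torus. By \eqref{eq:integrand},
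\begin{equation}\label{eq:VI}
V_{1,1}=\frac I{2\pi},\qquad V_{0,4}=\frac{6I}\pi,\qquad\text{where }I=\int_{\mc F}\langle Kw\rangle(t,\bar t)\,d^2t .
\end{equation}
This integral converges absolutely by Proposition \ref{Prop:G}. We can now evaluate it.

\begin{Thm}\label{Thm:main}
Let $c\geq25$ and let the momenta $p_j$ be real. The integrands in \eqref{eq:ampl} are well defined on moduli space, the integrals converge absolutely, and
$$V_{1,1}=\frac1{24}\Big(\frac{c-13}{24}+p_1^2\Big),\qquad V_{0,4}=\frac{c-13}{24}+p_1^2+p_2^2+p_3^2+p_4^2 .$$
\end{Thm}
\begin{proof}
The pullback of $\frac{dt}{t+\bar t}$ by $\gamma$ is $\frac{dt}{t+\bar t}-\frac{dt}t$. By \eqref{eq:conn}, the smooth $1$-form
$$\omega=\Big(\langle\Omega\rangle(t,\bar t)+\frac{\nu-1}{t+\bar t}\Big)dt$$
is therefore invariant under the modular group. By Proposition \ref{Prop:G},
$$d\omega=\Big(\langle Kw\rangle(t,\bar t)-\frac{\nu-1}{(t+\bar t)^2}\Big)d\bar t\wedge dt .$$
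Apply Stokes' formula on ${\mc F}\cap\{\Re t\leq L\}$. The sides identified by the group cancel in pairs, and the side $\Re t=L$ contributes $O(L^{-1})$. Since ${\mc F}$ has hyperbolic area $\pi/3$,
$$I=(\nu-1)\int_{\mc F}\frac{d^2t}{4(\Re t)^2}=\frac{\pi(\nu-1)}{12}.$$
By \eqref{eq:VI}, $V_{1,1}=(\nu-1)/24$ and $V_{0,4}=(\nu-1)/2$. Substituting the values of $\nu$ and using $\frac{Q^2-2}4=\frac{c-13}{24}$ gives the result.
\end{proof}

\appendix

\section{Coefficient bounds}\label{App:bounds}

In this appendix we prove Lemma \ref{Lem:bounds}. The individual terms of \eqref{eq:cauchy} have small denominators for real $b$, and poles for rational $b^2$. We avoid both by averaging over complex $b$.

{\bf Averaging.} Fix $N\geq1$, and let $\beta$ range over the disc $|\beta-b|\leq r_0N^{-2}$. When $b$ is replaced with $\beta$, the points $k_\alpha,l_\alpha$ with $N_\alpha\leq N$ move by $O(r_0)$. At $\beta=b$ we have $k_\alpha\leq-1$ and $l_\alpha\leq0$. So for $r_0$ small, depending on $\delta$,
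\begin{equation}\label{eq:dist}
|k-k_\alpha|\geq C^{-1}(1+|k|),\qquad|l-l_\alpha|\geq C^{-1}|l|\qquad(k,l\in S_\delta,\ |l|\geq\delta),
\end{equation}
and $|l-l_\alpha|\geq\delta/2$ if ${\rm dist}(l,\R_-)\geq\delta$. By Lemma \ref{Lem:dual}, the coefficients in question are holomorphic on the disc, so the logarithm of their modulus is subharmonic. Put $\ell=\log(2N/|\Im\beta|)$. Its mean on the boundary circle is $O(\log2N)$. It is therefore enough to bound the coefficients by $\exp(C\ell N^{3/4}\log2N)$ at the non-real points of that circle. At such points
\begin{equation}\label{eq:small}
|j\beta+j'/\beta|\geq C^{-1}|\Im\beta|\qquad\text{for all }(j,j')\in\Z^2\setminus\{0\}.
\end{equation}

{\bf Residues.} Match the $4mn$ factors in the numerator of $R_\alpha$ with the points of $B_\alpha=J_\alpha+\{0,1\}^2$. Each differs from the corresponding $j\beta+j'/\beta$ by a bounded amount. Hence
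$$|R_\alpha|\leq CN^2\prod\nolimits'_{(j,j')\in B_\alpha}\Big(1+\frac C{|j\beta+j'/\beta|}\Big).$$
Along a row or a column of the box, the numbers $j\beta+j'/\beta$ form an arithmetic progression of length at most $2N$, with step bounded below. By \eqref{eq:small}, each row or column contributes at most $e^{C\ell}$. The box is covered by $2\min(m,n)\leq2\sqrt{N_\alpha}$ of them, so $|R_\alpha|\leq\exp(C\ell\sqrt{N_\alpha})$.

{\bf Minors.} The coefficient of $q^N$ in \eqref{eq:cauchy} involves the sets $I$ with $\sum_{\alpha\in I}N_\alpha=N$. There are at most $\sqrt N(1+\log N)$ pairs with $N_\alpha\leq\sqrt N$, and $I$ contains at most $\sqrt N$ other pairs. So $|I|\leq C\sqrt N\log2N$. Consequently there are at most $\exp(C\sqrt N\log^22N)$ such sets, and by the Cauchy--Schwarz inequality
$$\sum_{\alpha\in I}\sqrt{N_\alpha}\leq CN^{3/4}\log2N .$$
For $\alpha=(m,n)$ and $\alpha'=(m',n')$,
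$$k_{\alpha'}-l_\alpha=-\tfrac14\big((m'+m)\beta+(n'-n)/\beta\big)\big((m'-m)\beta+(n'+n)/\beta\big).$$
By \eqref{eq:small}, $|\det(1/(k_{\alpha'}-l_\alpha))_{\alpha,\alpha'\in I}|\leq|I|!\,e^{C\ell|I|}$. Combining these estimates, the coefficients of the minors $X_I$ of degree $N$ have total modulus at most $\exp(C\ell N^{3/4}\log2N)$. This proves the bound for $T$.

By \eqref{eq:dist}, the product over $\alpha\in I$ in \eqref{eq:cauchy} differs from $1$ by at most $(CN)^{|I|}\frac{|k-l|}{(1+|k|)|l|}$, which gives the bound for $TE$. Letting $k\to\infty$ in \eqref{eq:cauchy} gives $T\hat H=\sum_IX_I\prod_{\alpha\in I}(1+\frac{N_\alpha}{l-l_\alpha})$. This product is at most $(CN)^{|I|}$ in modulus, which gives the last bound. \qed

\section{Continuation across the boundary}\label{App:glue}

In this appendix we prove Lemma \ref{Lem:glue}. Both kernels $\sY_\pm$ are recovered as the jump of one function, which we continue across the axis by Bernstein's argument for separately analytic functions. We use Levinson's $\log\log$ theorem \cite{Lev,Log}: if $M$ is decreasing and $\int_0\log\log M(d)\,dd<\infty$, then the holomorphic functions on a domain which satisfy $|g(s)|\leq M(|\Re s|)$ are uniformly bounded on compact subsets. Our majorants satisfy this condition.

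{\bf The common function.} Put $\ell=\eps/16$ and $D_1=D(x_0,\eps/8)$. Evaluate the two sides of \eqref{eq:match} at $(s,s-y)$, for $s\in D_1$, $\Re y>0$ and $|y|<\ell/2$. The left side is holomorphic for $\Re s>0$, and the right side for $\Re s<\Re y$. Since they agree on the overlap, they define a holomorphic function $\Phi(s,y)$ for all such $(s,y)$. Deform each path of integration so that it begins, resp.\ ends, with a horizontal segment of length $\ell$. This gives
\begin{align}
\Phi(s,y)&=\int_0^\ell\frac{\sY_+(s,s+x)}{x+y}\,dx+n_+(s,y)&&(\Re s>0),\label{eq:Phi+}\\
\Phi(s,y)&=\int_0^\ell\frac{\sY_-(s-y-x,s-y)}{x+y}\,dx+n_-(s,y)&&(\Re s<\Re y).\label{eq:Phi-}
\end{align}
On the indicated regions, $n_+$ and $n_-$ are holomorphic for $y$ in the full disc $|y|<\ell/2$. They are bounded by $M(\Re s)$ and $M(\Re(y-s))$ respectively.

Set $g(s,y)=y^{1/2}\Phi(s,y)$. In \eqref{eq:Phi+}, replace $[0,\ell]$ with a radius of argument $\pm\pi/7$ followed by an arc. For $\Re s>0$ this continues $g$ to the sector
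$${\mc S}=\{0<|y|<\ell/2,\ |\arg y|<9\pi/8\}$$
of the Riemann surface of the logarithm. There $|g|\leq M(\Re s)$, because $\int_0^\infty x^{-1/2}(x+|y|)^{-1}dx=\pi|y|^{-1/2}$. For real $y\in(0,\ell/2)$, formulas \eqref{eq:Phi+} and \eqref{eq:Phi-} together give $|g(s,y)|\leq M(|\Re s|)$ on $D_1$. By Levinson's theorem, $|g(s,y)|\leq C$ for these $y$ and $s\in D(x_0,2R)$, where $R=\eps/20$.

{\bf Continuation.} For $0<d<R/2$, expand $g(s,y)=\sum_ng_n(y)(s-x_0-2d)^n$. The coefficients are holomorphic on ${\mc S}$, and Cauchy's estimates give
$$|g_n|\leq M(d)\,d^{-n}\quad\text{on }{\mc S},\qquad|g_n|\leq CR^{-n}\quad\text{on }(0,\ell/2).$$
In the variable $\log y$, the segment $(0,\ell/2)$ cuts ${\mc S}$ into two half-strips. Seen from any point of
$${\mc S}'=\{0<|y|<\ell/4,\ |\arg y|<13\pi/12\},$$
it has harmonic measure at least some $\omega_0>0$, which does not depend on $d$. The two-constants theorem gives $|g_n|\leq C_d(R^{\omega_0}d^{1-\omega_0})^{-n}$ on ${\mc S}'$. Choose $d$ so small that $R^{\omega_0}d^{1-\omega_0}>4d$. Then $g$ extends to a bounded holomorphic function on $D(x_0,d)\times{\mc S}'$.

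{\bf The jump.} For $s\in D(x_0,d)$ and $y\in\Sigma_{\pi/12}$ with $|y|<\ell/4$, define
$$\sY(s,s+y)=\frac1{2\pi i}\big(\Phi(s,ye^{-i\pi})-\Phi(s,ye^{i\pi})\big).$$
This function is holomorphic and $O(|y|^{-1/2})$. If $\Re s>0$, it equals $\sY_+(s,s+y)$, by the residue at $x=y$ in \eqref{eq:Phi+}. If $\Re s<0$ and $|y|<|\Re s|$, formula \eqref{eq:Phi-} can be continued in the same way, and its residue is $\sY_-(s,s+y)$. By analyticity, $\sY=\sY_-$ whenever $\Re(s+y)<0$. Any small enough disc $D_0$ centered at $x_0$ now has the required property. \qed

\end{document}
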